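\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-result}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}

\title[Finite orbits and homomorphisms]{Finite orbits and homomorphisms for shifts of finite type over $\Z^d$ and lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every block gluing subshift over $\Z^d$ has a periodic, locally admissible pattern on an arbitrarily thick neighborhood of the two-dimensional skeleton of a cubical grid. Consequently, a block gluing shift of finite type has dense finite orbits if it can fill the boundaries of boxes of dimension at least three, or if it can fill such boundaries with one facet removed. If it is also strongly irreducible, then every strongly aperiodic subshift of smaller entropy embeds into it after a fixed finite extension. No extension is needed if boundaries of rectangles can be filled too. Over lamplighter groups we remove the homomorphism hypothesis from Bland's embedding theorem altogether.
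\end{abstract}

\maketitle

\section{Introduction}

When does a strongly aperiodic subshift $X$ embed into a shift of finite type (SFT) $Y$? Over $\Z$, Krieger \cite{Kr} showed that it is enough for $Y$ to be mixing and to have larger entropy than $X$. The extensions of this theorem carry further hypotheses. Lightwood's theorem for square mixing SFTs over $\Z^d$ \cite{L1} assumes that $Y$ contains a finite orbit and that there is a homomorphism from $X$ to $Y$. Bland's theorem for strongly irreducible SFTs over amenable groups \cite{B} does without the finite orbit but keeps the homomorphism. It also assumes the comparison property, which Glasner and Liu \cite{GL} have since proved for all countably infinite amenable groups.

Bland asks when the homomorphism exists, and singles out $\Z^d$ with $d\ge3$ \cite[\S4]{B}. For $d=2$, Lightwood \cite{L2} constructed it when $Y$ is mixing and square filling. Bland and McGoff \cite{BM} constructed it over groups of locally polynomial growth when $Y$ has the finite extension property of \cite{BMP}; see \cite{M,PS} for related classes of targets. As for finite orbits, they exist in every strongly irreducible SFT over $\Z^2$ \cite{W,L1}, and indeed in every block gluing one (see \cite{PSch}). Whether they exist in every strongly irreducible SFT over $\Z^d$ for $d\ge3$ is a well-known open problem \cite[Problem~7.5]{H}.

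We do not settle that problem in general. We settle it for SFTs which satisfy a filling condition in dimensions three and higher. A \emph{$k$-shell} is the boundary of a $k$-dimensional box, and a \emph{$k$-cup} is a $k$-shell with one facet removed. An SFT \emph{fills} these sets if each locally admissible pattern on a thick copy of one of them can be trimmed by a bounded amount and then extended over the box (Definition~\ref{def:fill}).

\begin{main-result}
Let $d\ge2$ and let $Y$ be a block gluing SFT over $\Z^d$. Suppose that $Y$ fills $k$-shells for all $3\le k\le d$, or that $Y$ fills $k$-cups for all $3\le k\le d$. Then the points with finite orbit are dense in $Y$.

If $Y$ is also strongly irreducible, then there is $N\ge1$ such that $X\times(\Z^d/N\Z^d)$ embeds into $Y$ for every strongly aperiodic subshift $X$ with $h(X)<h(Y)$.
\end{main-result}

For $d=2$ the filling hypothesis is vacuous. The finite extension property implies both forms of it. So does being a shift of flat connections with a finite structure group, which need not have the finite extension property.

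The point of the theorem is that nothing is assumed about filling loops. The step which replaces such an assumption needs no filling hypothesis at all: every block gluing subshift has a periodic, locally admissible pattern on a thickened two-dimensional skeleton (Theorem~\ref{thm:skeleton}). The planar argument gives a periodic pattern on any one coordinate plane, but it does not allow the patterns along the two axes to be prescribed. We choose the patterns along all $d$ axes so that every pair of them can be spanned.

The finite extension in Theorem~\ref{thm:main} cannot be omitted (Example~\ref{ex:flux}). It becomes unnecessary if $Y$ fills $k$-shells for all $2\le k\le d$, and then topological mixing suffices for a homomorphism (Theorem~\ref{thm:all}). This is a form of the theorem of \cite{L2} in every dimension, with boxes in place of squares.

For some other amenable groups Bland's question has an unconditional answer. Over a lamplighter group $F\wr\Z$ with $F$ finite, every strongly aperiodic subshift has a homomorphism into every strongly irreducible SFT (Theorem~\ref{thm:lamp}). For these groups, entropy alone decides whether such a subshift embeds properly into a faithful target.

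Definitions and quoted results are collected in \S2. In \S3 we treat lamplighter groups, then SFTs which fill all shells, then periodic skeleta, and finally the main result. In \S4 we describe what remains open.

\section{Preliminaries}

\subsection{Shifts and subshifts}

Let $G$ be a countably infinite group and $\A$ a finite alphabet. The group acts on $\A^G$ by $\sigma^g(x)(g')=x(g'g)$. A \emph{subshift} is a nonempty closed invariant subset. It is \emph{strongly aperiodic} if the action on it is free, and it has \emph{no global period} if the action is faithful. A \emph{homomorphism} is a continuous shift-commuting map, and an \emph{embedding} is an injective homomorphism. For amenable $G$, we write $h$ for topological entropy.

A \emph{pattern} is a function from a subset of $G$, possibly infinite, to $\A$. It is \emph{admissible} for a subshift $Y$ if it is the restriction of a point of $Y$. The subshift $Y$ is \emph{strongly irreducible} if there is a finite set $K\ni e$ such that any two admissible patterns on sets $S,S'$ with $KS\cap S'=\varnothing$ have admissible union.

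We use the maximum metric on $\Z^d$ and right-invariant word metrics on other groups. A pattern is \emph{$r$-valid} if its restriction to every subset of diameter at most $r$ is admissible. For an SFT $Y$ we fix $r\ge1$ such that every $r$-valid pattern on $G$ belongs to $Y$, and then we simply say \emph{valid}.

We use the following combination of \cite[Theorem~A]{GL} and the main theorem of \cite{B}.

\begin{theorem}[Bland; Glasner--Liu]\label{thm:bland}
Let $G$ be countably infinite and amenable, $X$ a strongly aperiodic subshift, and $Y$ a strongly irreducible SFT with no global period. If $h(X)<h(Y)$ and there is a homomorphism $X\to Y$, then $X$ embeds into $Y$.
\end{theorem}

Over $\Z^d$, a strongly irreducible subshift with more than one point has no global period \cite[\S3.1]{B}.

\subsection{Local constructions}\label{sec:local}

Let $X$ be strongly aperiodic and let $E\subset G$ be finite. By compactness there is a continuous map $\kappa$ from $X$ to a finite set of integers such that $\kappa(x)\ne\kappa(\sigma^g x)$ for all $x\in X$ and $g\in E\setminus\{e\}$. Given $x$, call $\kappa(\sigma^gx)$ the \emph{priority} of $g$. By choosing $E$, we can make priorities distinct on all sets up to any prescribed diameter.

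Priorities are used in two ways. A set of bounded diameter has a base point, namely its point of least priority. Also, a greedy procedure can be run in finitely many rounds, in order of priority. We call a construction \emph{local} if it has finitely many rounds, and each choice in it is a fixed function of the data within a bounded distance, read in coordinates centered at a base point. A labeling of $G$ constructed locally from $x$ depends continuously and equivariantly on $x$.

\subsection{Boxes and filling}

A \emph{box} is a product of $d$ closed intervals with integer endpoints, and we identify it with its set of lattice points when convenient. Its \emph{dimension} is the number of intervals of positive length. For $S\subset\Z^d$, let $S^{+t}$ be the set of points within distance $t$ of $S$.

A subshift over $\Z^d$ is \emph{block gluing} with gap $R$ \cite{BPS} if any two admissible patterns on boxes at distance greater than $R$ have admissible union. Strong irreducibility implies block gluing, which implies topological mixing.

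\begin{definition}\label{def:fill}
Let $B$ be a $k$-dimensional box. Its \emph{shell} $\partial B$ is the union of its $2k$ facets, and a \emph{cup} of $B$ is the union of all but one of them. An SFT \emph{fills $k$-shells} if for every $t$ there is $s\ge t$ with the following property. For each $k$-dimensional box $B$ and each valid pattern on $(\partial B)^{+s}$, some valid pattern on $B^{+t}$ agrees with it on $(\partial B)^{+t}$. An SFT \emph{fills $k$-cups} if the same holds with an arbitrary cup of $B$ in place of $\partial B$.
\end{definition}

We often use two elementary facts, which also hold for unbounded boxes.
\begin{enumerate}
\item[(P1)] If the boxes $B$ and $B'$ meet, then $B^{+t}\cap B'^{+t}=(B\cap B')^{+t}$.
\item[(P2)] Suppose that each box $B$ in some family carries an $r$-valid pattern on $B^{+(t+r)}$, and that these patterns agree on overlaps. Then their union is $r$-valid on $(\bigcup B)^{+t}$.
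\end{enumerate}
The first is checked one coordinate at a time. The second holds because a set of diameter at most $r$ which meets $B^{+t}$ lies in $B^{+(t+r)}$.

A \emph{box complex} $\C$ is a family of boxes of bounded diameter, called \emph{cells}, such that their relative interiors partition $\mathbb R^d$ and the shell of each cell is a union of cells. It is \emph{$\Lambda$-spaced} if disjoint cells are at distance greater than $\Lambda$. We write $\C_k$ for the union of the cells of dimension at most $k$. For the cubical grid with vertex set $N\Z^d$, we write this union as $\Sigma_k(N)$.

\begin{lemma}\label{lem:induct}
Suppose that the SFT $Y$ fills $k$-shells for all $m<k\le d$. For every $t$ there is $s\ge t$ with the following property. If $\C$ is a $2s$-spaced box complex, then each valid pattern on $\C_m^{+s}$ agrees on $\C_m^{+t}$ with a point of $Y$. This point can be obtained from the complex and the pattern by a rule which commutes with translations, and whose range depends only on $s$ and a bound on the diameters of the cells.
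\end{lemma}

\begin{proof}
Put $t_d=t$. For $k=d,\dots,m+1$, let $t_{k-1}$ be the constant which Definition~\ref{def:fill} assigns to $t_k+r$ for $k$-shells. Put $s=t_m$.

Suppose that we have a valid pattern on $\C_{k-1}^{+t_{k-1}}$. For each $k$-cell $B$, choose a valid pattern on $B^{+(t_k+r)}$ which agrees with it on $(\partial B)^{+(t_k+r)}$. Make the same choice whenever the box and the pattern near its shell are the same up to translation.

Any other cell of dimension at most $k$ meets $B$ only in $\partial B$. By (P1) and the spacing, the new patterns agree with one another and with the old pattern on $\C_{k-1}^{+(t_k+r)}$. By (P2) we obtain a valid pattern on $\C_k^{+t_k}$. For $k=d$ this is a point of $Y$.
\end{proof}

\section{Theorems}

\subsection{Lamplighter groups}

Strong irreducibility suffices to construct a homomorphism whenever the group can be cut into finite pieces by finite, well separated sets. For $(\Z/2\Z)\wr\Z$, continuous decompositions of this kind come from the work of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. We construct them directly for a larger class of groups, using the color reduction of Cole and Vishkin \cite{CV}.

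Let $\log^*q$ be the number of times that $\log_2$ must be applied to $q$ to reach a value at most $1$. We consider groups $G$ with a homomorphism $\pi:G\to\mathbb Q$ whose kernel is locally finite, and such that
\begin{equation}\label{eq:growth}
\log^*\bigl|\langle g^iFg^{-i}:0\le i\le n\rangle\bigr|=o(n)
\end{equation}
for every $g\in G$ and every finite $F\subset\ker\pi$. The subgroups in \eqref{eq:growth} grow at most exponentially if the kernel is abelian, or if $G$ is the wreath product of a finite group with a subgroup of $\mathbb Q$.

\begin{theorem}\label{thm:lamp}
Let $G$ be a countably infinite group as above, $X$ a strongly aperiodic subshift over $G$, and $Y$ a strongly irreducible SFT over $G$. Then there is a homomorphism $X\to Y$. If $Y$ has no global period, then $X$ is conjugate to a proper subshift of $Y$ if and only if $h(X)<h(Y)$.
\end{theorem}

\begin{proof}
Choose a finitely generated subgroup $H$ which contains a set witnessing strong irreducibility and the shapes of a finite list of forbidden patterns for $Y$. If $\pi(H)=0$, then $H$ is finite and we use all of $H$ as a generating set. Otherwise, rescale $\pi$ so that $\pi(H)=\Z$, and use a generating set $F\cup\{\tau^{\pm1}\}$ with $F\subset\ker\pi$ finite and symmetric and $\pi(\tau)=1$.

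Join $g$ to $kg$ for every generator $k$. This gives a metric on each coset $Hg$, and we put different cosets at infinite distance. Call $\pi(g)$ the \emph{height} of $g$. Choose $r$ so that $Y$ is defined by $r$-validity and admissible patterns at distance greater than $r$ have admissible union. Put $m=3r$.

We shall locally construct from $x\in X$ a set of \emph{marked} points with two properties.
\begin{enumerate}
\item[(a)] The classes of marked points connected by jumps of length at most $m$ have bounded size.
\item[(b)] The connected components of the unmarked points have bounded size.
\end{enumerate}
If $H$ is finite, we mark nothing. So assume that $\pi(H)=\Z$.

\emph{A rule on $\Z$.} Consider colorings of $\Z$ with $q$ colors in which distinct points within distance $m$ have different colors. Fix $1\le j\le m$ and write the colors in binary. Recolor $i$ by the first position at which its color differs from that of $i+j$, together with its own digit in that position. The points $i$ and $i+j$ still have different colors, and there are at most $2\lceil\log_2q\rceil$ colors. After $\log^*q+O(1)$ repetitions, at most six remain.

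Do this for every $j$, and use the resulting $6^m$ colors to select greedily a maximal set whose points are more than $m$ apart. We obtain a translation-invariant rule of radius
\[
\rho\le m\log^*q+O_m(1)
\]
which selects a subset of $\Z$ with all gaps in $[m+1,2m+1]$.

\emph{The marked set.} For an integer $n$, let $P(g)$ be the set of points reached from $g$ by paths whose heights stay within $n$ of $\pi(g)$. We call $P(g)$ a \emph{chamber}, and its points of height $\pi(g)$ its \emph{middle level}. If $g'$ is in that level, then $P(g')=P(g)$. Every point of $P(g)$ has the form $\tau^j\ell g$ with $|j|\le n$ and
\[
\ell\in L_n=\langle\tau^{-i}F\tau^i:|i|\le n\rangle .
\]
Hence $|P(g)|\le V(n)=(2n+1)|L_n|$. Put $q=2mV(n)+1$. By \eqref{eq:growth}, the corresponding radius $\rho$ is $o(n)$. Fix $n$ with $n\ge\rho+4m+2$.

Declare $P(g)$ and $P(\tau^jg)$ adjacent for $1\le|j|\le m$. Each chamber has fewer than $q$ neighbors. Adjacent chambers have disjoint middle levels at bounded distance, so the least priorities in these levels differ. A greedy procedure therefore gives a local proper coloring of the chambers with $q$ colors. Let $s_g(i)$ be the color of $P(\tau^ig)$. Mark $g$ if the rule on $\Z$, applied to $s_g$, selects $0$.

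Suppose that $g'$ is reached from $g$ by a path whose heights stay within $2m+1$ of $\pi(g)$, and put $j=\pi(g')-\pi(g)$. For $|i|\le\rho$, the points $\tau^ig'$ and $\tau^{i+j}g$ have the same height, and they are joined by a path which stays within $\rho+4m+2$ of that height. Thus $s_{g'}(i)=s_g(i+j)$ for $|i|\le\rho$. It follows that $g'$ is marked exactly when the rule selects $j$ for $s_g$.

In particular, marked points within distance $m$ have equal heights. So each class in (a) lies in one chamber. Also, a path of unmarked points cannot reach a height $2m+1$ above or below its starting height, since it would pass through a selected height. So each component in (b) lies in one chamber.

\emph{The homomorphism.} Call the $r$-neighborhoods of the classes in (a) \emph{separators}. Distinct separators are more than $r$ apart. Divide the points outside the separators into \emph{pieces}, which are the classes connected by jumps of length at most $r$. Such a jump can be made along a path of unmarked points, so the pieces have bounded size by (b).

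Locally choose an admissible pattern on each separator. By strong irreducibility, the patterns on the finitely many separators within distance $r$ of a given piece have admissible union. Locally choose an admissible extension of this union over the piece. A set of diameter at most $r$ meets at most one piece, and if it meets none then it lies in one separator. The resulting labeling is therefore valid, and we have a homomorphism $X\to Y$.

Finally, $G$ is amenable. If $h(X)<h(Y)$ and $Y$ has no global period, then Theorem~\ref{thm:bland} gives an embedding, which is necessarily proper. Conversely, every proper subshift of a strongly irreducible SFT over an amenable group has strictly smaller entropy \cite[\S3]{BM}.
\end{proof}

\subsection{Targets which fill all shells}

From now on the group is $\Z^d$ with $d\ge2$. The next construction is in the spirit of the rectangular marker regions of Gao and Jackson \cite{GJ}.

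\begin{lemma}\label{lem:complex}
Let $X$ be strongly aperiodic and let $\Lambda\ge1$. Then a $\Lambda$-spaced box complex can be constructed locally from each $x\in X$.
\end{lemma}

\begin{proof}
Fix an integer $D>27^d\cdot4d(2\Lambda+1)$. Greedily select a maximal set of \emph{centers} in $\Z^d$ which are more than $D$ apart. Next, greedily assign to each center $c$ an integer radius $\rho_c\in[D+1,2D]$ subject to the following condition. For distinct centers $c,c'$ within distance $13D$ and every $i$, each of $c_i\pm\rho_c$ differs from each of $c'_i\pm\rho_{c'}$ by more than $\Lambda$. This is possible because there are at most $27^d$ such centers $c'$, and each excludes at most $4d(2\Lambda+1)$ radii.

The cubes $Q_c=c+[-\rho_c,\rho_c]^d$ cover $\mathbb R^d$. Cut $Q_c$ along all hyperplanes containing a facet of a cube which meets $Q_c$. Keep the parts whose interiors miss every cube with a center of smaller priority. These parts, which we call \emph{tiles}, are $d$-dimensional boxes which cover $\mathbb R^d$ and have disjoint interiors.

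For $v\in\mathbb R^d$, let $C(v)$ be the intersection of the tiles containing $v$. Suppose that $v_i$ is the upper endpoint of the $i$th interval of one of these tiles. Take a generic interior point of that tile close to $v$, and reflect its $i$th coordinate about $v_i$. The tile containing the reflected point contains $v$. It has $v_i$ as a lower endpoint, since otherwise the two tiles would overlap. The same holds with upper and lower exchanged.

Thus, for each $i$, either the $i$th interval of $C(v)$ is $\{v_i\}$, or $v_i$ is interior to the $i$th interval of every tile containing $v$. So $v$ is in the relative interior of $C(v)$. Moreover, the tiles containing $v$ cover a neighborhood of every point $v'$ in that relative interior, whence $C(v')=C(v)$. Since also $C(v')\subset C(v)$ for all $v'\in C(v)$, the sets $C(v)$ form a box complex.

If two cells are within distance $\Lambda$, then the endpoints of their intervals come from cubes whose centers are within $13D$ of one another. On each axis, these endpoints are equal or more than $\Lambda$ apart. Hence the two cells meet.
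\end{proof}

\begin{theorem}\label{thm:all}
Let $Y$ be a topologically mixing SFT over $\Z^d$ which fills $k$-shells for all $2\le k\le d$. Then every strongly aperiodic subshift $X$ has a homomorphism into $Y$. If $Y$ is strongly irreducible and $h(X)<h(Y)$, then $X$ embeds into $Y$.
\end{theorem}

\begin{proof}
Take $s$ from Lemma~\ref{lem:induct} with $m=1$ and $t=0$. Put $u=s+r$ and fix an admissible pattern $p$ on $[-u,u]^d$. By mixing there is $\Lambda\ge2u$ such that, for each $i$ and each $\ell>\Lambda$, some point $y_{i,\ell}\in Y$ shows $p$ at both $0$ and $\ell e_i$.

Let $\C$ be the complex given by Lemma~\ref{lem:complex}. Its edges have length greater than $\Lambda$. On the $u$-neighborhood of an edge from $v$ to $v+\ell e_i$, copy $y_{i,\ell}$ translated by $v$. By (P1), these neighborhoods overlap only in the cubes around vertices, where they all carry $p$. By (P2) we have a valid pattern on $\C_1^{+s}$. Lemma~\ref{lem:induct} now gives a point of $Y$, and the whole construction is local. The last assertion follows from Theorem~\ref{thm:bland}.
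\end{proof}

\subsection{Periodic skeleta}

We now dispense with the filling of $2$-shells. The tool is a one-dimensional lemma which lifts a periodic sequence while keeping a prescribed part of the lift. The word $m$ in it is a relative of the magic words of finite-to-one codes \cite[\S9.1]{LM} and of the transition blocks of Allahbakhshi and Quas \cite{AQ}. The first paragraph of the proof is Bertrand's argument \cite{Be}.

\begin{lemma}\label{lem:close}
Let $Z$ be a block gluing subshift over $\Z$, let $\lambda$ be a map on its alphabet, let $W=\lambda(Z)$, and let $r\ge1$. There is a word $m$ of $W$ with the following property.

Suppose that $z_-z_0z_+$ is a word of $Z$ with $\lambda(z_-)=\lambda(z_+)=m$, and that $mvm$ is a word of $W$. Then for some $n\ge1$ there is a word which begins with $z_0$, has image $(\lambda(z_0)\,mvm)^n$, and whose periodic repetition is $r$-valid for $Z$.
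\end{lemma}

\begin{proof}
Let $R$ be a gap for $Z$, and hence for $W$. For words $a,b$ of $W$, the set of words $c$ of length $R$ such that $acb$ is a word of $W$ is nonempty. Choose nonempty $a,b$ for which this set is smallest, choose $c$ in it, and put $w=acb$. Extending $a$ to the left and $b$ to the right cannot enlarge the set, so it leaves the set unchanged. Therefore, if $a'w$ and $wb'$ are words of $W$, then so is $a'wb'$.

It follows that the words $y$ which end with $w$, and for which $wy$ is a word of $W$, form a nonempty semigroup $\mathcal R$ under concatenation.

Consider the graph whose vertices are the words of $Z$ of length $r$ and whose edges are those of length $r+1$. An edge runs from its prefix to its suffix and is labeled by the image of its last letter. For a word $y$, let $M(y)$ be the set of pairs of vertices joined by a path labeled $y$. With relations composed from left to right, $M(yy')=M(y)M(y')$. So $S=M(\mathcal R)$ is a finite semigroup.

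Choose an idempotent $\epsilon\in S$ with $|\epsilon S\epsilon|$ least. Then $\epsilon S\epsilon$ is a group with identity $\epsilon$. Indeed, each of its elements has an idempotent power $f$. We have $fSf\subset\epsilon S\epsilon$, so these sets are equal, and therefore $\epsilon=f\epsilon f=f$.

Let $n$ be the order of this group. Choose $m\in\mathcal R$ with $M(m)=\epsilon$. Replacing $m$ by a power, we may assume that it has length at least $r$. Whenever $mym$ is a word of $W$, we have $ym\in\mathcal R$, and so
\begin{equation}\label{eq:group}
M(mym)=\epsilon M(ym)\epsilon\in\epsilon S\epsilon .
\end{equation}

Now let $z=z_-z_0z_+$ and $v$ be as in the statement. Put $y_0=\lambda(z_0)$ and $g=\epsilon M(y_0)\epsilon$. By \eqref{eq:group}, $g$ belongs to the group. For every element $f$ of the group we have
\begin{equation}\label{eq:inverse}
\bigl(fM(y_0)\bigr)^{n-1}f=(fg)^{n-1}f=g^{-1}.
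\end{equation}
In particular, the left side does not depend on $f$.

Let $\xi$ and $\eta$ be the last $r$ letters of $z_-$ and of $z_-z_0$, respectively. Reading $z_0$ gives a path from $\xi$ to $\eta$ labeled $y_0$. By block gluing, $Z$ has a word $zz'z$. Reading $z_+z'z_-$ shows that $(\eta,\xi)$ lies in $f=M(m\lambda(z')m)$, which belongs to the group by \eqref{eq:group}. Alternating these two paths and using \eqref{eq:inverse}, we get $(\eta,\xi)\in g^{-1}$.

Apply \eqref{eq:inverse} again, now with $f=M(mvm)$. It gives a path from $\eta$ to $\xi$ labeled $(mvm\,y_0)^{n-1}mvm$. Preceding it by the path which reads $z_0$ gives a closed path. The last letters of its edges form the required word.
\end{proof}

\begin{theorem}\label{thm:skeleton}
Let $Y$ be any block gluing subshift over $\Z^d$, let $r,t\ge1$, and let $p$ be an admissible pattern on $[-t,t]^d$. For some $N$, there is an $N\Z^d$-periodic, $r$-valid pattern on $\Sigma_2(N)^{+t}$ which extends $p$. The same then holds for every multiple of $N$.
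\end{theorem}

\begin{proof}
Let $R$ be a gap for $Y$, and put $u=t+r$ and $b=u+R+1$. For $i<j$ and an interval $J$, define the strip
\[
S_{ij}(J)=\{v\in\Z^d: v_j\in J,\ |v_l|\le u\text{ for all }l\ne i,j\}.
\]
We read a pattern on a strip as a sequence of columns indexed by $v_i$. The restrictions of the points of $Y$ to a strip form a block gluing subshift over $\Z$.

\emph{The vertex.} For each $i<j$ we use two strips, each with two distinguished bands:
\[
\begin{array}{lll}
S_{ij}([-u,b+r]) &\text{with bands}& S_{ij}([-u,u]),\ S_{ij}([b,b+r]),\\[2pt]
S_{ij}([-b-r,u]) &\text{with bands}& S_{ij}([-u,u]),\ S_{ij}([-b-r,-b]).
\end{array}
\]
For each of these strips, let $\lambda$ be restriction to the two bands, and take a word $m$ from Lemma~\ref{lem:close}. The bands are more than $R$ apart. Hence any two admissible words on the bands, occupying the same columns, together form a word of the corresponding subshift $W$.

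There is an admissible pattern $P$ on a cube $[-\rho,\rho]^d$, with $\rho\ge b+r$, which extends $p$ and has the following property. On each of these strips, $\lambda(P)$ contains the corresponding word $m$ once within the columns $v_i<-u$ and once within the columns $v_i>u$. To obtain $P$, glue a lift of one required occurrence to the current cube, farther out along its strip. Then extend to a larger cube, and repeat finitely many times.

\emph{The edges.} Put $L=2\rho+R+1$. For each $i$ choose $y_i\in Y$ which shows $P$ at both $0$ and $Le_i$. On $(\Z e_i)^{+u}$, repeat periodically the part of $y_i$ with $0\le v_i<L$. Translate these patterns by $L\Z^d$. Two different tubes overlap only in a cube around a vertex, where both agree with $P$. We obtain an $L\Z^d$-periodic pattern $\alpha$ on $\Sigma_1(L)^{+u}$.

\emph{The faces.} Fix $i<j$. We cover $S_{ij}([-u,L+u])$ by a lower, a middle and an upper strip, corresponding to the intervals
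\[
[-u,b+r],\qquad [b,L-b],\qquad [L-b-r,L+u].
\]

Let $B$ be the part of the middle strip with $|v_i|\le\rho$. Choose $y\in Y$ which shows the pattern $y_j|_B$ on both $B$ and $B+Le_i$. Repeat the columns $0\le v_i<L$ of $y$ periodically along the middle strip, and call the result $\mu$. It agrees with $y$ in the columns $-\rho\le v_i\le L+\rho$, so it is $r$-valid.

The two bands of the lower strip now carry $\alpha$ and $\mu$. Together they form a sequence of period $L$ which equals $\lambda(P)$ in the columns $|v_i|\le\rho$. Let $z_-z_0z_+$ be the part of $P$ on this strip which runs from the left occurrence of $m$ to the right one. The word $z_0$ includes the columns $|v_i|\le u$. One period of the sequence on the bands has the form
\[
\lambda(z_0)\,m\,v'\,m .
\]
The word $mv'm$ lies within the columns $0\le v_i\le L$. There its two components are restrictions of $y_i$ and of $y$, so it is a word of $W$. Lemma~\ref{lem:close} gives an $r$-valid pattern on the lower strip whose period is a multiple of $L$. It agrees with $\alpha$ and $\mu$ on the bands, and with $P$ in the columns $|v_i|\le u$.

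The same argument, translated by $Le_j$, fills the upper strip. Here we use that $y_j$ shows $P$ at $Le_j$ and that $\alpha$ has period $Le_j$.

Consecutive strips share $r+1$ rows, so the union of the three patterns is $r$-valid. In the columns $|v_i|\le u$ it agrees with $y_j$. Its bottom and top $2u+1$ rows carry the same part of $\alpha$. Repeating it with period $Le_j$ therefore gives an $r$-valid pattern $\beta_{ij}$ on $(\Z e_i+\Z e_j)^{+u}$. This pattern is periodic in both directions, and it agrees with $\alpha$ on $(\Z e_i)^{+u}$ and on $(\Z e_j)^{+u}$.

Let $N$ be a common multiple of $L$ and all these periods, and translate the patterns $\beta_{ij}$ by $N\Z^d$. Two distinct planes of $\Sigma_2(N)$ are either at least $N>2u$ apart or meet inside $\Sigma_1(N)$. By (P1), their patterns both agree with $\alpha$ on the overlap. By (P2), the union is $r$-valid on $\Sigma_2(N)^{+t}$. For a multiple $N'$ of $N$, restrict to $\Sigma_2(N')^{+t}$.
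\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $Y$ be a block gluing SFT over $\Z^d$. Suppose that $Y$ fills $k$-shells for all $3\le k\le d$, or that $Y$ fills $k$-cups for all $3\le k\le d$. Then the points with finite orbit are dense in $Y$.

If $Y$ is also strongly irreducible, then there is $N\ge1$ such that $X\times(\Z^d/N\Z^d)$ embeds into $Y$ for every strongly aperiodic subshift $X$ with $h(X)<h(Y)$.
\end{theorem}

\begin{proof}
Let $p$ be an admissible pattern on $[-t,t]^d$ with $t\ge r$. For any $s\ge t$, we can extend $p$ admissibly to $[-s,s]^d$ and apply Theorem~\ref{thm:skeleton}. This gives $N>2s$ and an $N\Z^d$-periodic valid pattern $\beta$ on $\Sigma_2(N)^{+s}$ which extends $p$.

If $Y$ fills shells, take $s$ from Lemma~\ref{lem:induct} with $m=2$. The rule in that lemma commutes with translations, so it turns $\beta$ into an $N\Z^d$-periodic point extending $p$.

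Suppose instead that $Y$ fills cups. Put $V_j=\Z e_1+\dots+\Z e_j$. For $j=2,\dots,d$ we construct a multiple $N_j$ of $N$, a thickness $t_j\ge t$, and a pattern $\gamma_j$ such that
\begin{enumerate}
\item $\gamma_j$ is a valid pattern on $V_j^{+t_j}$ which is periodic under $N_jV_j$, and
\item $\gamma_j$ agrees with $\beta$ on $(\Sigma_1(N_j)\cap V_j)^{+t_j}$.
\end{enumerate}
The construction uses Definition~\ref{def:fill} and (P2) in a number of rounds which depends only on $d$. The thickness needed before a round depends only on the thickness wanted after it, and not on the sizes of the boxes. We may therefore fix all thicknesses in advance, working backwards from $t_d=t$, and then take $s=t_2$. Start with $N_2=N$ and let $\gamma_2$ be the restriction of $\beta$.

Given $\gamma_j$ with $j<d$, let $T$ be a large multiple of $N_j$. For each cell $C$ of the cubical grid of mesh $N_j$ in $V_j$, form the prism $C\times[0,T]$ in the direction $e_{j+1}$. Let $E_k$ be the union of $V_j$ and the prisms over cells of dimension at most $k$.

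The prisms in $E_1$ lie in $\Sigma_2(N)$. By (2) and (P1), the pattern $\beta$ near these prisms agrees with $\gamma_j$ on the overlap. By (P2) we obtain a valid pattern on a neighborhood of $E_1$.

For $2\le k\le j$, the prism over a $k$-cell $C$ is a box of dimension $k+1\ge3$. It meets $E_{k-1}$ in the cup
\[
(C\times\{0\})\cup(\partial C\times[0,T]),
\]
and it meets the prisms over other $k$-cells only inside this cup. Fill all these cups, making the same choice for prisms which differ by a vector in $N_jV_j$. By (P1) and (P2), this gives a valid pattern on a neighborhood of $E_k$.

For $k=j$ we obtain a valid pattern on $(V_j\times[0,T])^{+t_{j+1}}$. It is periodic under $N_jV_j$, and it agrees with $\beta$ within distance $t_{j+1}$ of the prisms in $E_1$. Consider its restrictions to the layers
\[
|v_{j+1}-nN_j|\le t_{j+1},\qquad 0\le n\le T/N_j .
\]
Up to translation in the direction $e_{j+1}$, these lie in a finite set which does not depend on $T$. For large $T$, two of them agree, say for $n<n'$. Repeat the part between the levels $nN_j$ and $n'N_j$ with period $N_{j+1}=(n'-n)N_j$. The resulting pattern $\gamma_{j+1}$ satisfies (1), since $t_{j+1}\ge r$. It satisfies (2), since $\beta$ is $N_j\Z^d$-periodic and
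\[
\Sigma_1(N_{j+1})\cap V_{j+1}\subset(\Sigma_1(N_j)\cap V_j)+\Z e_{j+1}.
\]
Finally, $\gamma_d$ is a point of $Y$ with finite orbit which extends $p$. This proves density.

For the last assertion, choose $y\in Y$ fixed by $N\Z^d$ for some $N$. The product $X\times(\Z^d/N\Z^d)$ is conjugate to a strongly aperiodic subshift of entropy $h(X)$. The map $(x,v)\mapsto\sigma^vy$ is a homomorphism from it to $Y$. Since $h(Y)>0$, the subshift $Y$ has no global period, and Theorem~\ref{thm:bland} applies.
\end{proof}

The next example shows that the finite extension is needed, that Theorem~\ref{thm:all} fails without the filling of $2$-shells, and that Theorem~\ref{thm:lamp} does not extend to $\Z^2$. Poirier and Salo \cite{PS} use a cohomological example of a similar kind to separate strong irreducibility from contractibility.

\begin{example}\label{ex:flux}
Let $Y$ consist of the labelings of the edges of $\Z^d$ by $\mathbb F_2$ whose sum around a unit square is $1$ if the square is parallel to $e_1,e_2$, and $0$ otherwise. We store the label of the edge from $v$ to $v+e_i$ at $v$. One point $a_0$ of $Y$ gives the edge from $v$ to $v+e_2$ the label $v_1\bmod2$, and gives all other edges the label $0$. The points of $Y$ are exactly the labelings $a_0+\delta f$, where $f:\Z^d\to\mathbb F_2$ and $\delta f$ sums $f$ over the endpoints of each edge.

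Splicing the functions $f$ shows that $Y$ is strongly irreducible, and its entropy is $\log2$. A thickened $k$-shell with $k\ge3$ is simply connected, and so is a thickened cup. On the edges in such a set, a valid pattern has the form $a_0+\delta f$, and $f$ can be extended arbitrarily. So $Y$ satisfies both filling hypotheses of Theorem~\ref{thm:main}.

Let $X_0$ be a Sturmian subshift of irrational slope $\theta$, and let $X=X_0^d$, with $e_i$ shifting the $i$th factor. This is a strongly aperiodic subshift of entropy zero. The invariant measure of a clopen subset of $X_0$ is $a+b\theta$ for unique integers $a,b$. Taking $a\bmod2$ and forming the product gives an invariant, finitely additive, $\mathbb F_2$-valued measure of total mass $1$ on the clopen subsets of $X$. A homomorphism $X\to Y$ would give continuous functions $f_1,f_2:X\to\mathbb F_2$ with
\[
f_1+f_1\circ\sigma^{e_2}+f_2+f_2\circ\sigma^{e_1}=1 .
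\]
Integration gives $0=1$. Hence there is no homomorphism from $X$ to $Y$.
\end{example}

\section{Discussion}

Can the filling hypothesis in Theorem~\ref{thm:main} be removed when $Y$ is strongly irreducible? This is the finite orbit problem, and it remains open. For $d=3$, Theorem~\ref{thm:skeleton} gives a periodic configuration whose violations are confined to the interiors of disjoint cubes, separated by valid walls of any prescribed thickness. What is missing is a way to remove these finite defects. The cubes are much larger than the walls are thick, and strong irreducibility gives no direct control of them, because a valid shell need not be admissible.

Which subshifts embed without the finite extension? Under the hypotheses of Theorem~\ref{thm:main}, with $Y$ strongly irreducible, this is so for every strongly aperiodic $X$ of smaller entropy which factors onto $\Z^d/N\Z^d$. Example~\ref{ex:flux} shows that a full answer must involve the cohomology of $X$. When $Y$ fills shells of dimension at least three, Lemmas~\ref{lem:induct} and~\ref{lem:complex} reduce the question to the local construction of a valid pattern on a two-dimensional skeleton.

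Is the growth condition \eqref{eq:growth} needed in Theorem~\ref{thm:lamp}? It is used only to make the radius of the color reduction smaller than the height of a chamber. It holds whenever the subgroups in question are bounded by a tower of exponentials of fixed height. We do not know whether strong irreducibility alone gives homomorphisms over every extension of $\Z$ by a locally finite normal subgroup.

\end{document}
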